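\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\set}[2]{\{#1\,|\,#2\}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\ri}{\mathrm{i}}

\begin{document}

\title{A Resolvent Inequality for Dichotomous Hamiltonians and a Short Proof
  of the Solvability of Riccati Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
  \parbox{11cm}{\small\textbf{Abstract.}
    Tretter and Wyss constructed a nonnegative and a nonpositive selfadjoint
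    solution of an operator Riccati equation whose coefficients are all
    unbounded. We give a short, self-contained proof of their existence
    theorem and of their theorem on boundedness and uniqueness. Both follow
    from one Cauchy--Schwarz inequality, which compares the resolvent of the
    Hamiltonian with that of its diagonal part. The controllability
    assumption turns out to be necessary in the first theorem and
    superfluous in the second.} \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.} Riccati equation, Hamiltonian,
    dichotomy, sign function, graph subspace, resolvent inequality.} \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    47A62, 47B44, 47N70.}
\end{center}

\section{Introduction}

The subject of this paper is the algebraic Riccati equation
\begin{equation}\label{eq:ricc}
  A^*X+XA+XBX-C=0
\end{equation}
on a Hilbert space $H$, with $B$, $C$ nonnegative and with $A$, $B$, $C$
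possibly unbounded. Such equations govern linear quadratic optimal control,
see \cite{CZ,LR}. Solving \eqref{eq:ricc} amounts to finding a graph
$G(X)=\set{(u,Xu)}{u\in\mdef(X)}$ that is invariant under the
\emph{Hamiltonian}
\begin{equation}\label{eq:ham}
  T=\pmat{A&B\\C&-A^*}=S+R,\qquad
  S:=\pmat{A&0\\0&-A^*},\quad R:=\pmat{0&B\\C&0}.
\end{equation}

In infinite dimensions, invariant graphs have been built from Riesz bases of
generalised eigenvectors of $T$, see \cite{KZ,Wy11}, and from a splitting of
the spectrum of $T$ along the imaginary axis. The second method was developed
for bounded $B$, $C$ in \cite{LRR,BMR}. Tretter and Wyss \cite{TW} extended it
to the case that $A$ is sectorially dichotomous and $B$, $C$ are
$p$-subordinate to $A^*$, $A$ with $p<1$. Their main result
\cite[Theorem~5.3]{TW} says that, under a controllability condition, the two
spectral subspaces of $T$ are the graphs of selfadjoint solutions $X_+\geq0$
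and $X_-\leq0$. Their second main result \cite[Theorem~6.4]{TW} says that
$X_\pm$ is bounded and unique if $\pm A$ is sectorial with angle less than
$\pi/2$.

In \cite{TW} each property has its own argument. The spectral gap is obtained
from approximate eigenvectors and square roots of selfadjoint extensions of
$B$ and $C$. Dichotomy comes from a perturbation theory for bisectorial
operators, a study of adjoints of dichotomous operators, and a splitting
theorem quoted from \cite{BGK,LT}. The graph property uses neutral subspaces
of a Krein space. Boundedness is proved by a homotopy along $S+rR$,
$0\leq r\leq1$, and uniqueness by a spectral analysis of $A+BX$ and a second
appeal to \cite{BGK}. Later work aimed at greater generality. Winklmeier and
Wyss \cite{WW} extended the splitting and perturbation theorems by means of
unbounded projections. Wyss \cite{Wy19} admitted entries that map into
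extrapolation spaces, and there obtained bounded solutions when $A$ has
compact resolvent. For an approach to semidefinite invariant subspaces by
interpolation theory, see \cite{Pya}.

We prove both results of Tretter and Wyss in full
(Theorems~\ref{theo:main} and~\ref{theo:bounded}), and replace the separate
arguments by the single inequality
\begin{equation}\label{eq:intro}
  \bigl\|(T-\ri t)^{-1}x-(S-\ri t)^{-1}x\bigr\|^2
  \leq\kappa(t)\,\Real\bigl(Jx\,\big|\,(T-\ri t)^{-1}x\bigr),
  \qquad t\in\R.
\end{equation}
Here $J(u,v)=(v,u)$ and $\kappa$ is an integrable function. For fixed $t$,
read as an a priori estimate, \eqref{eq:intro} gives the spectral gap.
Integrated over $t$, it gives the graph property and the signs, boundedness
and uniqueness of the solutions. The splitting of the space is proved
directly, and no result from the papers above is assumed. Beyond basic Hilbert
space theory, we use only the Neumann series, the theorems of Cauchy and
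Liouville, and the identity theorem.

The framework of the proof is not new. The resolvent integral along $\ri\R$,
and its use to determine the sign and the angular operators of spectral
subspaces, come from \cite{LT,LRR}; for matrices this integral is the sign
function of Roberts \cite{Rob}. The two symmetries of $T$ that we use appear
in \cite{KZ,LRT,LRR,TW}. The two lemmas of Section~\ref{sec:sign} are known in
essence. Inequality \eqref{eq:intro} may be seen as a quantitative form of
the invertibility result \cite[Lemma~4.5]{TW}, which for bounded $B$, $C$ goes
back to \cite{Kur}. What we add is this inequality, the deduction of both
theorems from it, and Lemma~\ref{lem:invariant}, which gives
\cite[Lemma~6.1]{TW} and a converse by one argument.

Section~\ref{sec:sign} relates dichotomy to the resolvent integral. In
Section~\ref{sec:ham} we prove \eqref{eq:intro} and the dichotomy of $T$.
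Section~\ref{sec:ricc} contains the existence theorem, and
Section~\ref{sec:bounded} the theorem on boundedness and uniqueness. An
example in Section~\ref{sec:example} shows the role of the controllability
condition.

Hilbert spaces are complex, with scalar product $(\cdot|\cdot)$. The symbols
$\mdef$, $\range$, $\sigma$, $\varrho$ stand for domain, range, spectrum and
resolvent set, and $\C_\pm=\set{z\in\C}{\pm\Real z>0}$. A bounded operator $K$
\emph{commutes} with $T$ if $KT\subset TK$; this holds as soon as $K$ commutes
with one resolvent of $T$. We write $\int_\R'$ for the limit of $\int_{-r}^r$,
$r\to\infty$, in the weak operator topology.

\section{Dichotomous operators and the sign integral}
\label{sec:sign}

This section recalls the notions of dichotomy used in \cite{TW} and connects
them with the \emph{sign integral}
\[
  \sgn A:=\frac1\pi\int_\R'(A-\ri t)^{-1}\,dt,
\]
which is defined whenever $\ri\R\subset\varrho(A)$ and the limit exists.

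\begin{definition}\label{def:dichot}
  Let $A$ be a densely defined operator on a Hilbert space $H$.
  \begin{itemize}
  \item[(i)] $A$ is \emph{sectorial with angle} $\theta$ if $\sigma(A)$ lies
    in the closed sector $|\arg z|\leq\theta$ and $z(A-z)^{-1}$ is bounded on
    $|\arg z|\geq\theta'$ for each $\theta'>\theta$.
  \item[(ii)] $A$ is \emph{dichotomous} if $\varrho(A)$ contains a strip
    $|\Real z|<h$ and $H=H_+\oplus H_-$ with closed, not necessarily
    orthogonal, subspaces such that $A(\mdef(A)\cap H_\pm)\subset H_\pm$ and
    the restrictions $A_\pm:=A|_{H_\pm}$ satisfy $\sigma(A_\pm)\subset\C_\pm$.
  \item[(iii)] $A$ is \emph{sectorially dichotomous} if (ii) holds and $A_+$,
    $-A_-$ are sectorial with an angle less than $\pi/2$.
  \end{itemize}
\end{definition}

For the first lemma, compare \cite[Lemma~6.1]{LRR} and
\cite[Lemma~2.12]{TW}.

\begin{lemma}\label{lem:sect}
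  Let $A$ be sectorially dichotomous and let $\Pi_\pm$ be the projections
  associated with $H=H_+\oplus H_-$. Then $(1+|t|)\|(A-\ri t)^{-1}\|$ is
  bounded on $\R$, and $\sgn A=\Pi_+-\Pi_-$.
\end{lemma}

\begin{proof}
  Since $(A-\ri t)^{-1}=(A_+-\ri t)^{-1}\Pi_+-(-A_-+\ri t)^{-1}\Pi_-$, it is
  enough to treat the case $A=A_+$. Then $(1+|z|)\|(A-z)^{-1}\|$ is bounded
  for $\Real z\leq0$. By Cauchy's theorem,
  \[
    \int_{-r}^r(A-\ri t)^{-1}u\,dt
    =\int_{\pi/2}^{3\pi/2}(-z)(A-z)^{-1}u\,d\varphi,
    \qquad z=re^{\ri\varphi}.
  \]
  For $u\in\mdef(A)$ the last integrand is $u-(A-z)^{-1}Au$, which tends to
  $u$ uniformly in $\varphi$ as $r\to\infty$. By density and uniform
  boundedness, the integrals tend to $\pi u$ for all $u\in H$.
\end{proof}

In the opposite direction, the existence of the sign integral implies
dichotomy. This is a variant of \cite[Theorem~1.1]{LT}. The devices in the
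proof, a Cauchy integral and analytic continuation of the resolvent to a
half-plane, are those of \cite{BGK} and \cite[Sections~3,~4]{WW}; the decay of
the resolvent lets us apply them without regularising factors.

\begin{lemma}\label{lem:split}
  Let $T$ be a densely defined operator on a Hilbert space with
  $\ri\R\subset\varrho(T)$ and $\|(T-\ri t)^{-1}\|\leq N/(1+|t|)$, $t\in\R$.
  Suppose that $K:=\sgn T$ exists. Then $P_\pm:=\frac12(I\pm K)$ are
  complementary projections commuting with $T$, and $T$ is dichotomous with
  respect to
  \[
    V_\pm:=\range(P_\pm)=\ker(K\mp I).
  \]
\end{lemma}

\begin{proof}
  By the Neumann series, $(T-z)^{-1}$ exists and has norm at most $2N$ for
  $|\Real z|\leq h:=1/(2N)$. The function
  \[
    Q(z):=\frac1{2\pi}\int_\R\frac{(T-\ri t)^{-1}}{\ri t-z}\,dt,
    \qquad z\notin\ri\R,
  \]
  is analytic, and $\|Q(z)\|\leq N|\Real z|^{-1/2}$ by the Cauchy--Schwarz
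  inequality. Both $K$ and $Q(z)$ commute with the resolvent of $T$, hence
  with $T$ and with each other. As the graph of $T$ is weakly closed, we may
  apply $T-z$ under the integral sign. Thus $Q(z)$ maps into $\mdef(T)$ and
  \begin{equation}\label{eq:Q}
    (T-z)Q(z)=\frac1{2\pi}\int_\R'\Bigl((T-\ri t)^{-1}
      +\frac{I}{\ri t-z}\Bigr)dt=\frac{K\pm I}2=\pm P_\pm,
    \qquad z\in\C_\mp.
  \end{equation}
  Hence the three functions
  \[
    Q(z)P_-\ \text{ on }\C_-,\qquad
    (T-z)^{-1}P_+P_-\ \text{ on }|\Real z|<h,\qquad
    -Q(z)P_+\ \text{ on }\C_+
  \]
  agree where their domains overlap. Together they form a bounded entire
  function that tends to $0$ as $|\Real z|\to\infty$. It vanishes by
  Liouville's theorem, so $P_+P_-=0$. Since $P_++P_-=I$, the $P_\pm$ are
  complementary projections. Their ranges are invariant under $T$, its
  resolvent, and $Q(z)$. Finally, $(T-z)|_{V_\pm}$ has the inverse
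  $(T-z)^{-1}|_{V_\pm}$ for $z\in\ri\R$ and, by \eqref{eq:Q}, the inverse
  $\pm Q(z)|_{V_\pm}$ for $z\in\C_\mp$.
\end{proof}

\begin{remark}
  Definition~\ref{def:dichot}\,(ii) alone does not determine the
  decomposition, see \cite[Section~3]{WW}. By the \emph{spectral subspaces} of
  $T$ we mean the spaces $V_\pm$ of Lemma~\ref{lem:split}. These are the ones
  used in \cite{TW}, where $P_+-P_-$ is given by the same integral, see
  \cite[Theorem~4.6]{TW}.
\end{remark}

\section{A resolvent inequality for Hamiltonians}
\label{sec:ham}

We now compare the Hamiltonian with its diagonal part. The class of
Hamiltonians is that of \cite{TW}.

\begin{definition}
  Let $A$ be closed and densely defined on $H$, let $B$, $C$ be symmetric and
  nonnegative, and let $0\leq p\leq1$. Suppose that $C$ and $B$ are
  \emph{$p$-subordinate} to $A$ and $A^*$, that is,
  $\mdef(A)\subset\mdef(C)$, $\mdef(A^*)\subset\mdef(B)$ and, for some
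  $c\geq0$,
  \[
    \|Cu\|\leq c\|u\|^{1-p}\|Au\|^p,\quad
    \|Bv\|\leq c\|v\|^{1-p}\|A^*v\|^p,\qquad
    u\in\mdef(A),\ v\in\mdef(A^*).
  \]
  Then the operator $T$ in \eqref{eq:ham}, with
  $\mdef(T)=\mdef(A)\times\mdef(A^*)$, is called a \emph{nonnegative
  diagonally $p$-dominant Hamiltonian}.
\end{definition}

\emph{From now on, $T$ is such a Hamiltonian with $p<1$, and $A$ is
sectorially dichotomous.} We abbreviate $T_t:=T-\ri t$ and $S_t:=S-\ri t$ for
$t\in\R$. The diagonal entries of $S_t^{-1}$ are $(A-\ri t)^{-1}$ and its
negative adjoint $-(A^*+\ri t)^{-1}$. Taking adjoints is weakly continuous, so
Lemma~\ref{lem:sect} shows that
\begin{equation}\label{eq:K0}
  K_0:=\sgn S=\pmat{\sgn A&0\\0&-(\sgn A)^*}
\end{equation}
exists. Subordination gives
\[
  \|C(A-\ri t)^{-1}\|
  \leq c\,\|(A-\ri t)^{-1}\|^{1-p}\,\|I+\ri t(A-\ri t)^{-1}\|^p,
\]
and likewise for $B(A^*+\ri t)^{-1}$. Hence, again by Lemma~\ref{lem:sect},
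there is $M>0$ with
\begin{equation}\label{eq:M}
  \|S_t^{-1}\|\leq\frac{M}{1+|t|},\qquad
  \|RS_t^{-1}\|\leq\frac{M}{(1+|t|)^{1-p}},\qquad t\in\R.
\end{equation}
We put
\[
  \kappa(t):=\frac{M^2}{(1+|t|)^{2-p}},\qquad
  L:=\frac1\pi\int_\R\kappa(t)\,dt=\frac{2M^2}{\pi(1-p)}.
\]
On $H\times H$ we use the Hermitian form $[x|y]:=(Jx|y)$, where
$J(u,v):=(v,u)$. Note that $[x|x]=2\Real(u|v)$ for $x=(u,v)$.

The next lemma is the key to all that follows.

\begin{lemma}\label{lem:key}
  Let $t\in\R$, $y\in\mdef(T)$ and $x:=T_ty$. Then
  \begin{equation}\label{eq:key}
    \|y-S_t^{-1}x\|^2\leq\kappa(t)\Real[x|y].
  \end{equation}
\end{lemma}

\begin{proof}
  For all $y=(u,v)$ and $y'=(u',v')$ in $\mdef(T)$ we have
  \begin{align*}
    [Ry|y']&=(Cu|u')+(Bv|v'),\\
    [S_ty|y']&=((A-\ri t)u|v')-(v|(A-\ri t)u')=-[y|S_ty'].
  \end{align*}
  So $[R\,\cdot|\cdot]$ is a nonnegative Hermitian form on $\mdef(T)$, and
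  $\Real[x|y]=[Ry|y]\geq0$. Let $d:=y-S_t^{-1}x$, so that $S_td=-Ry$, and
  choose $y':=S_t^{-1}Jd$. Then
  \[
    \|d\|^2=[d|S_ty']=-[S_td|y']=[Ry|y'].
  \]
  The Cauchy--Schwarz inequality for $[R\,\cdot|\cdot]$ and \eqref{eq:M} now
  give
  \[
    \|d\|^4\leq[Ry|y]\,[Ry'|y']\leq\Real[x|y]\;\kappa(t)\,\|d\|^2.\qedhere
  \]
\end{proof}

\begin{theo}\label{theo:dichot}
  The Hamiltonian $T$ satisfies the assumptions of Lemma~\ref{lem:split}; in
  particular, it is dichotomous. With $K=\sgn T$ we have, for all
  $x\in H\times H$,
  \begin{equation}\label{eq:integrated}
    \|Kx-K_0x\|^2
    \leq\Bigl(\frac1\pi\int_\R\|T_t^{-1}x-S_t^{-1}x\|\,dt\Bigr)^2
    \leq L\Real[x|Kx].
  \end{equation}
\end{theo}

\begin{proof}
  For $y\in\mdef(T)$ and $x=T_ty$, inequality \eqref{eq:key} implies
  \[
    \|y\|\leq\|S_t^{-1}x\|+\bigl(\kappa(t)\|x\|\,\|y\|\bigr)^{1/2}
    \leq\|S_t^{-1}x\|+\tfrac12\kappa(t)\|x\|+\tfrac12\|y\|.
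  \]
  Therefore
  \[
    \|y\|\leq\frac{N}{1+|t|}\,\|T_ty\|,\qquad N:=2M+M^2.
  \]
  In particular, if $\ri t\in\varrho(T)$, then $\varrho(T)$ contains the open
  disc of radius $1/N$ about $\ri t$. For large $|t|$ the operator
  $T_t=(I+RS_t^{-1})S_t$ is boundedly invertible by \eqref{eq:M}. Since the
  radius does not depend on $t$, it follows that $\ri\R\subset\varrho(T)$,
  with $\|T_t^{-1}\|\leq N/(1+|t|)$. The difference
  $T_t^{-1}-S_t^{-1}=-T_t^{-1}RS_t^{-1}$ has norm $O(\kappa(t))$ and is thus
  integrable. Hence $K$ exists, and
  \[
    K-K_0=\frac1\pi\int_\R(T_t^{-1}-S_t^{-1})\,dt.
  \]
  This gives the first inequality in \eqref{eq:integrated}. For the second,
  let $q(t):=\Real[x|T_t^{-1}x]$. By \eqref{eq:key}, $q\geq0$ and the
  integrand in \eqref{eq:integrated} is at most $\sqrt{\kappa q}$. Since
  $\frac1\pi\int_\R q=\Real[x|Kx]$, the Cauchy--Schwarz inequality completes
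  the proof.
\end{proof}

\section{Graph subspaces and selfadjoint solutions}
\label{sec:ricc}

We can now prove the main theorem, \cite[Theorem~5.3]{TW}. The point is that
for $x=(u,v)\in V_\pm$ the right-hand side of \eqref{eq:integrated} is simply
$\pm2L\Real(u|v)$.

\begin{theo}\label{theo:main}
  Let $A$ be sectorially dichotomous, let the Hamiltonian $T$ be nonnegative
  and diagonally $p$-dominant with $p<1$, and assume that
  \begin{equation}\label{eq:contr}
    \bigcap_{t\in\R}\ker\bigl(B(A^*+\ri t)^{-1}\bigr)=\{0\}.
  \end{equation}
  Then the following hold.
  \begin{itemize}
  \item[{\rm(i)}] $T$ is dichotomous, and there are operators $X_\pm$ on $H$
    whose graphs are the spectral subspaces $V_\pm$.
  \item[{\rm(ii)}] $X_\pm=X_\pm^*$ and $\pm X_\pm\geq0$.
  \item[{\rm(iii)}] The space $\mdef_\pm:=\mdef(A)\cap X_\pm^{-1}\mdef(A^*)$
    is a core for $X_\pm$, and
    \begin{equation}\label{eq:riccati}
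      \bigl(A^*X_\pm+X_\pm(A+BX_\pm)-C\bigr)u=0,\qquad u\in\mdef_\pm.
    \end{equation}
  \end{itemize}
\end{theo}

\begin{proof}
  (i) Dichotomy was shown in Theorem~\ref{theo:dichot}. Let
  $x=(0,w)\in V_\pm$. Then the right-hand side of \eqref{eq:integrated} is
  zero. The integrand is continuous, so $T_t^{-1}x=S_t^{-1}x$ for all
  $t\in\R$. Applying $T_t=S_t+R$, we get $RS_t^{-1}x=0$, that is,
  $B(A^*+\ri t)^{-1}w=0$. By \eqref{eq:contr}, $w=0$. Hence $V_\pm$ is a
  graph $G(X_\pm)$.

  (ii) Let $U(u,v):=(v,-u)$, so that $U^*=U^{-1}=-U$. The operator
  \[
    UT_t=\pmat{C&-(A-\ri t)^*\\-(A-\ri t)&-B}
  \]
  is symmetric, so its bounded inverse $-T_t^{-1}U$ is selfadjoint. By
  integration, $KU$ is selfadjoint. This means $KU=-UK^*$, or
  $P_\mp U=UP_\pm^*$. Taking kernels, and using $\ker P_\mp=V_\pm$ and
  $\ker P_\pm^*=V_\pm^\perp$, we find
  \[
    V_\pm=U(V_\pm^\perp).
  \]
  If $f\perp\mdef(X_\pm)$, then $(f,0)\in V_\pm^\perp$, hence
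  $(0,-f)\in G(X_\pm)$ and $f=0$. So $X_\pm$ is densely defined, and
  $G(X_\pm^*)=U(G(X_\pm)^\perp)=G(X_\pm)$. Finally, \eqref{eq:integrated} with
  $x=(u,X_\pm u)$ shows that $\pm(u|X_\pm u)\geq0$.

  (iii) The graph of $X_\pm|_{\mdef_\pm}$ is $\mdef(T)\cap V_\pm$. It contains
  $P_\pm\mdef(T)$ and is thus dense in $V_\pm$, so $\mdef_\pm$ is a core. For
  $u\in\mdef_\pm$, the invariance of $V_\pm$ says that
  \[
    T(u,X_\pm u)=(Au+BX_\pm u,\;Cu-A^*X_\pm u)\in G(X_\pm).
  \]
  Hence $(A+BX_\pm)u\in\mdef(X_\pm)$ and \eqref{eq:riccati} holds.
\end{proof}

\begin{remark}\label{rem:main}
  (i) Condition \eqref{eq:contr} entered only in part (i) of the proof. If one
  of $V_+$, $V_-$ is known to be a graph, then assertions (ii) and (iii) hold
  for that sign.

  (ii) Condition \eqref{eq:contr} is necessary for both $V_+$ and $V_-$ to be
  graphs. Indeed, let $w$ belong to the intersection and put $x=(0,w)$. Then
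  $RS_t^{-1}x=0$, so $T_t^{-1}x=S_t^{-1}x\in\{0\}\times H$ for all $t$. Thus
  $P_\pm x\in V_\pm\cap(\{0\}\times H)$. If both spaces are graphs, this forces
  $x=P_+x+P_-x=0$.
\end{remark}

\section{Boundedness and uniqueness of solutions}
\label{sec:bounded}

If $A$ or $-A$ is sectorial with angle less than $\pi/2$, then $K_0$ is
explicit and \eqref{eq:integrated} becomes a norm bound on the spectral
subspaces. To exploit this, we first describe bounded solutions in terms of
the resolvent of $T$.

\begin{lemma}\label{lem:invariant}
  A bounded operator $X:H\to H$ satisfies
  \begin{equation}\label{eq:strong}
    X\mdef(A)\subset\mdef(A^*),\qquad
    (A^*X+XA+XBX-C)u=0,\quad u\in\mdef(A),
  \end{equation}
  if and only if $T_t^{-1}G(X)\subset G(X)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
  A pair $(u,v)\in\mdef(T)$ belongs to $T_t^{-1}G(X)$ if and only if
  \begin{equation}\label{eq:linear}
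    (A^*+\ri t+XB)v=Cu-X(A-\ri t)u.
  \end{equation}
  Let $|t|$ be so large that $\|XB(A^*+\ri t)^{-1}\|<1$, see \eqref{eq:M}. Then
  \eqref{eq:linear} has exactly one solution $v\in\mdef(A^*)$ for each
  $u\in\mdef(A)$. The inclusion $T_t^{-1}G(X)\subset G(X)$ says that this
  solution is always $v=Xu$. Condition \eqref{eq:strong} says the same, because
  for $v=Xu$ the terms $\ri tXu$ in \eqref{eq:linear} cancel.

  It remains to see that the inclusion for large $|t|$ implies the inclusion
  for all $t$. This follows from the identity theorem, applied to the real
  analytic functions $t\mapsto(T_t^{-1}x|x')$ with $x\in G(X)$ and
  $x'\perp G(X)$.
\end{proof}

The following theorem contains \cite[Theorem~6.4]{TW}. It does not assume
\eqref{eq:contr}, and uniqueness holds among operators that need not be
selfadjoint. If \eqref{eq:contr} does hold, $X_\pm$ is the operator of
Theorem~\ref{theo:main}, since it has the same graph.

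\begin{theo}\label{theo:bounded}
  Let the Hamiltonian $T$ be nonnegative and diagonally $p$-dominant with
  $p<1$, and let $\ri\R\subset\varrho(A)$.
  \begin{itemize}
  \item[{\rm(i)}] Suppose that $A$ is sectorial with angle $\theta<\pi/2$. Then
    $V_+=G(X_+)$ for a bounded nonnegative selfadjoint operator $X_+$ with
    $\|X_+\|\leq L/2$. It satisfies \eqref{eq:strong}, and no other bounded
    operator $X$ with $\Real X\geq0$ does.
  \item[{\rm(ii)}] Suppose that $-A$ is sectorial with angle $\theta<\pi/2$.
    Then $V_-=G(X_-)$ for a bounded nonpositive selfadjoint operator $X_-$ with
    $\|X_-\|\leq L/2$. It satisfies \eqref{eq:strong}, and no other bounded
    operator $X$ with $\Real X\leq0$ does.
  \end{itemize}
\end{theo}

\begin{proof}
  (i) Since $0\in\varrho(A)$, the operator $A$ is sectorially dichotomous with
  $H_+=H$. By Lemma~\ref{lem:sect} and \eqref{eq:K0}, $K_0(u,v)=(u,-v)$. Hence
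  $(K-K_0)(u,v)$ equals $(0,2v)$ on $V_+$ and $(-2u,0)$ on $V_-$, and
  \eqref{eq:integrated} yields
  \begin{alignat}{2}
    2\|v\|^2&\leq L\Real(u|v),\qquad&&(u,v)\in V_+,\label{eq:plus}\\
    2\|u\|^2&\leq-L\Real(u|v),\qquad&&(u,v)\in V_-.\label{eq:minus}
  \end{alignat}
  By \eqref{eq:plus}, $\|v\|\leq\frac L2\|u\|$ on $V_+$. So $V_+$ is the graph
  of an operator $X_+$ of norm at most $L/2$. By Remark~\ref{rem:main}\,(i),
  $X_+$ is selfadjoint and nonnegative; being bounded, it is defined on all of
  $H$. As $V_+$ is invariant under every $T_t^{-1}$, Lemma~\ref{lem:invariant}
  gives \eqref{eq:strong}.

  Now let $X$ be bounded with $\Real X\geq0$ and \eqref{eq:strong}. By
  Lemma~\ref{lem:invariant}, the closed subspace $G(X)$ is invariant under
  every $T_t^{-1}$, hence under $K$ and $P_-$. For $x\in G(X)$ we therefore
  have $P_-x=(u,Xu)$ for some $u\in H$, and \eqref{eq:minus} gives
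  \[
    2\|u\|^2\leq-L\Real(u|Xu)\leq0.
  \]
  Thus $P_-x=0$. Consequently $G(X)\subset V_+=G(X_+)$, and $X=X_+$.

  (ii) Here $H_-=H$ and $K_0(u,v)=(-u,v)$. So \eqref{eq:integrated} yields
  $2\|v\|^2\leq-L\Real(u|v)$ on $V_-$ and $2\|u\|^2\leq L\Real(u|v)$ on $V_+$.
  The argument of (i) now applies with the signs $+$ and $-$ interchanged.
\end{proof}

\begin{remark}
  That controllability is not needed for the graph property when the spectrum
  of $A$ lies in one half-plane was observed, in a different setting, in
  \cite{Wy19}. Estimate \eqref{eq:plus} is akin to a familiar fact of control
  theory: for a stable system, the optimal cost is at most the cost of the zero
  control, see \cite{CZ}.
\end{remark}

\section{An example}
\label{sec:example}

A diagonal Hamiltonian shows why \eqref{eq:contr} is needed in
Theorem~\ref{theo:main} but not in Theorem~\ref{theo:bounded}.

\begin{example}
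  On $H=\ell^2$ let $A$, $B$, $C$ be the maximal operators of multiplication by
  $n$, $b_n$, $c_n$, $n\geq1$, where $0\leq b_n,c_n\leq n^p$ and $0\leq p<1$.
  By H\"older's inequality, $B$ and $C$ are $p$-subordinate to $A=A^*$. The
  Hamiltonian is an orthogonal sum of $2\times2$ matrices. The $n$-th one has
  the eigenvalues $\mu_n:=(n^2+b_nc_n)^{1/2}$ and $-\mu_n$, with eigenvectors
  $(n+\mu_n,c_n)$ and $(b_n,-n-\mu_n)$, respectively.

  Hence $X_+$ is multiplication by $c_n/(n+\mu_n)$, which is bounded for every
  choice of the $b_n$. On the other hand, $V_-$ is a graph if and only if all
  $b_n$ are positive, which is condition \eqref{eq:contr}. In that case $X_-$
  is multiplication by $-(n+\mu_n)/b_n\leq-2n^{1-p}$ and is unbounded.
\end{example}

\end{document}
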